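# Quasi-periodically Driven Conformal Field Theories: An Open Critical Phase with Exact Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a 1+1D conformal field theory (CFT) driven alternately by the uniform Hamiltonian and one $\mathrm{SL}_2$ deformed Hamiltonian. The duration of each pulse switches quasi-periodically between two complementary values. Under Fibonacci driving, the same two Hamiltonians are known to heat the system outside a set of measure zero. For the present drive we prove that (i) the Lyapunov exponent vanishes in an explicit open region of parameters, for every frequency; (ii) at the golden frequency, the envelope of the energy grows as a power law throughout this region; (iii) for almost every frequency and phase, $E(n)=n^{\kappa+o(1)}$ and the entanglement entropy grows as $\frac{c\kappa}{6}\log n$ at a density-one set of times, with $\kappa$ an elementary function of the driving parameters; (iv) the system heats almost everywhere outside the region. The exponent $\kappa$ is a hyperbolic area divided by $2\pi$, and we obtain it by continuing the frequency to complex values.

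## 1 Introduction

Driven CFTs with $\mathrm{SL}_2$ deformed Hamiltonians are among the few many-body systems whose heating can be analyzed exactly. Their evolution is encoded in a product of $\mathrm{SU}(1,1)$ matrices. A periodic drive has a heating phase and a non-heating phase. Critical behavior, with power-law growth of the energy and logarithmic growth of the entanglement, appears only on the boundary between them [1–3].

Wen, Fan, Vishwanath and Gu [1], and independently Lapierre et al. [4], studied the Fibonacci drive and found that the non-heating phase shrinks to a Cantor set of measure zero. Ref. [1] also located isolated fixed points at which critical growth can be derived analytically.

Later work largely reinforced this picture. Random drives heat outside exceptional points [5]. Fang, Zhou and Wen [6] proved that the Aubry–André drive of Ref. [1], which modulates the durations of two fixed Hamiltonians, has no non-heating phase. They obtained such a phase by letting the Hamiltonian itself range over a continuous family, and critical behavior again occurs at its boundary. Thue–Morse and related drives, including non-Hermitian ones, were studied in Ref. [7].

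In this paper we show that two fixed Hermitian Hamiltonians, each applied for one of two durations, support an open non-heating phase under quasi-periodic driving. The whole phase is critical, and its boundary and exponents can be computed exactly. To our knowledge, this is the first open non-heating phase for an aperiodic unitary drive of a CFT with finitely many pulses, and the first exact growth exponent valid throughout a quasi-periodic phase.

The mechanism comes from the geometry of the four-punctured sphere. Benedetto and Goldman [8] found compact families of noncompact representations of its fundamental group. Deroin and Tholozan [9] showed that these representations send no simple closed curve to a hyperbolic matrix, and that they admit an equivariant holomorphic map for every complex structure. Lemma 1 and the fixed-$\tau$ part of Proposition 2 below are versions of their results, which we reprove in the form needed here.

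Computing a drift from a curvature integral follows the approach of Kontsevich and Zorich, developed in Ref. [10]. The logarithmic scale of the growth has an abelian precedent in Kesten's theorem [11]. Our treatment of the heating phase uses Bowditch's escape argument [12,13] and a theorem of Cantat and Loray [14]. Related escape results for random walks, and for two-letter cocycles over rotations, appear in Refs. [15,16].

### 1.1 Outline and main results of this paper

- In Sec. 2 we define the drive, state the phase diagram as four claims, and identify the evolution with a holonomy.
- In Sec. 3 we introduce our main diagnostic, a version of the group walking of Ref. [1] at complex frequency.
- In Sec. 4 we treat the critical phase. The energy is $O(n^4)$ for every frequency, its envelope is at least a power law at the golden frequency, and its typical exponent is $\kappa$.
- In Sec. 5 we prove heating almost everywhere outside this phase.
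- In Sec. 6 we discuss the scope of the results. Two appendices contain the analytic input.

## 2 Driven CFT with quasi-periodic signs

### 2.1 Operator evolution, entanglement and energy

We use the minimal setup of Ref. [1]. The CFT has central charge $c$, lives on $[0,L]$ with open boundaries, and starts in the ground state of $H_0$. The two Hamiltonians are $H_0$ and
$$H_\theta=\int_0^L\Big(1-\tanh 2\theta\,\cos\frac{2\pi x}{L}\Big)T_{00}(x)\,dx,\qquad 0<\theta<\infty .$$
Put $L_{\rm eff}=L\cosh2\theta$, $t_0=T_0/L$ and $t_1=T_1/L_{\rm eff}$, with $t_0,t_1\in(0,1)$. Evolution by $H_0$ for time $T_0$, and by $H_\theta$ for time $T_1$, is represented by
$$M_0=R(t_0),\qquad M_1=\begin{pmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{pmatrix},\qquad 
\begin{aligned}\alpha&=\cos\pi t_1+i\cosh2\theta\sin\pi t_1,\\ \beta&=-i\sinh2\theta\sin\pi t_1,\end{aligned}$$
where $R(t)=\mathrm{diag}(e^{i\pi t},e^{-i\pi t})$.

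These matrices act on the unit disk $\mathbb D$, with hyperbolic distance $d$ of curvature $-1$. A matrix conjugate to $R(t)$ in $\mathrm{SU}(1,1)$ is a rotation by $2\pi t$ about a point that we call its center. If $M$ and $M'$ are conjugate to $R(t)$ and $R(t')$, with centers a distance $D$ apart, then
$$\tfrac12\operatorname{Tr}MM'=\cos\pi t\cos\pi t'-\cosh D\,\sin\pi t\sin\pi t'. \tag{1}$$

Let $\Pi_n$ be the product of the matrices of the first $n$ cycles, with later factors on the right. Let $(\alpha_n,\beta_n)$ be its first row, and set $d_n=d(0,\Pi_n\cdot0)$. The total energy and the half-system entanglement entropy are [1]
$$E(n)=\frac{\pi c}{8L}\cosh d_n-\frac{\pi c}{6L},\qquad S(n)-S(0)=\frac c3\log|\alpha_n-\beta_n| . \tag{2}$$
Here $|\alpha_n|=\cosh(d_n/2)$ and $\big|\log|\alpha_n-\beta_n|\big|\le d_n/2$. As in Ref. [1], heating means that $\lambda_L=\lim n^{-1}\log\|\Pi_n\|$ is positive.

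### 2.2 Driving protocol and phase diagram

Fix a frequency $\omega\in(0,1)$ and a phase $\phi\notin\frac12(\mathbb Z+\omega\mathbb Z)$. Let $\xi_j\in(-\frac12,\frac12)$ be $\phi+j\omega$ reduced modulo $1$. The drive is
$$\boxed{\;\Pi_n=\prod_{j=0}^{n-1}M_1^{\,s_j}M_0^{\,s'_j},\qquad s_j=\operatorname{sgn}\xi_j,\quad s_j'=\operatorname{sgn}(\xi_j+\xi_{j+1}).\;} \tag{3}$$
Replacing $t$ by $1-t$ turns $M$ into $-M^{-1}$. A negative sign is therefore realized by applying the same Hamiltonian for the complementary time, $L_{\rm eff}-T_1$ or $L-T_0$. The two Hamiltonians alternate, so no pulse is ever followed by its inverse.

Define
$$\Delta=\tfrac12\operatorname{Tr}(M_0^2M_1)=\cos2\pi t_0\cos\pi t_1-\cosh2\theta\,\sin2\pi t_0\sin\pi t_1,$$
and
$$\boxed{\;\mathcal R_+=\{2t_0+t_1<1,\ \Delta>-1\},\qquad \kappa=\frac1\pi\arccos\Delta-2t_0-t_1\in(0,1).\;} \tag{4}$$
The reflection $(t_0,t_1)\mapsto(1-t_0,1-t_1)$ replaces $\Pi_n$ by its complex conjugate, so it preserves $E$ and $S$. Let $\mathcal R$ be the union of $\mathcal R_+$ and its mirror image, and extend $\kappa$ by this symmetry. Equivalently,
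$$\mathcal R=\{|\Delta|<1,\ \sin\pi(2t_0+t_1)>0\}.$$
This set is open and nonempty for every $\theta$. We will prove the following.

1. **Absence of heating.** In $\mathcal R$, for every $\omega$ and $\phi$, we have $d_n\le4\log n+C$. Hence $\lambda_L=0$ and $E(n)=O(n^4)$.

2. **Power-law envelope.** In $\mathcal R$, if $\omega$ is badly approximable, for example $\omega=(\sqrt5-1)/2$, there is $\gamma>0$ such that $\max_{n\le N}E(n)\ge N^\gamma$ for every $\phi$ and all large $N$.

3. **Exact exponents.** At every point of $\mathcal R$, for almost every $(\omega,\phi)$, there is a set of times $n$ of density one along which
$$\boxed{\;\frac{\log E(n)}{\log n}\to\kappa,\qquad \frac{S(n)-S(0)}{\log n}\to\frac{c\,\kappa}{6}.\;} \tag{5}$$

4. **Heating elsewhere.** For almost every $(t_0,t_1,\theta)$ outside $\mathcal R$, we have $\lambda_L>0$ for almost every $(\omega,\phi)$.

For example, $t_0=t_1=\frac16$ gives $\kappa=\frac1\pi\arcsin\big[\frac{\sqrt3}{4}(\cosh2\theta-1)\big]$ as long as the bracket is less than $1$.

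We prove claims 1–3 for a larger family of drives. Take three matrices $M_A,M_B,M_C\in\mathrm{SU}(1,1)$. In cycle $j$, first apply $M_A^{s_j}$. Then apply $M_C^{s_j'}$ if $\xi_{j+1}>\xi_j$, and $(M_BM_C^{-1})^{s'_j}$ otherwise. Eq. (3) is the case $(M_A,M_B,M_C)=(M_1,M_0^2,M_0)$.

Let $\mathcal D$ be the set of triples that are conjugate to $R(t_A),R(t_B),R(t_C)$ respectively, with
$$0<t_C<t_B<1-t_A<1,\qquad |\operatorname{Tr}M_BM_A|<2,\qquad|\operatorname{Tr}M_BM_C^{-1}|<2 .$$
This is an open subset of $\mathrm{SU}(1,1)^3$, and it contains the triples coming from $\mathcal R_+$.

### 2.3 The driving sequence as a holonomy

Consider the plane of points $p=(a,b)$, punctured at $\frac12\mathbb Z^2$. With $s(x)=\operatorname{sgn}\sin2\pi x$, assign matrices to the crossings of three families of walls.

| Crossing | Matrix |
|---|---|
| upward through $b\in\mathbb Z$ | $M_A^{s(a)}$ |
| upward through $b\in\frac12+\mathbb Z$ | $M_C^{s(a)}$ |
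| rightward through $a\in\frac12+\mathbb Z$ | $M_B^{s(b)}$ |

The opposite crossing gives the inverse. The holonomy of a path is the product of these matrices from left to right. It depends only on the homotopy class of the path. It is also invariant under the group $\Gamma$ generated by integer translations and $p\mapsto-p$. The quotient by $\Gamma$ is a sphere with four punctures.

Let $p_j=(\phi+j\omega,\,j)$, approached from below. The segment from $p_j$ to $p_{j+1}$ first picks up $M_A^{s_j}$. If it meets no vertical wall, it then picks up $M_C^{s'_j}$. Otherwise it picks up $M_BM_C^{-1}$ when $\xi_j+\omega/2>\frac12$, which means $s_j'=1$, and $M_CM_B^{-1}$ when $s_j'=-1$. Thus **$\Pi_n$ is the holonomy of the straight segment from $p_0$ to $p_n$.**

The counterclockwise half-turns around $(0,0)$, $(\frac12,0)$, $(\frac12,\frac12)$ and $(0,\frac12)$ have holonomies
$$P_1=M_A,\quad P_2=(M_BM_A)^{-1},\quad P_3=M_BM_C^{-1},\quad P_4=M_C,\qquad P_1P_2P_3P_4=1 .$$

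Given a triple in $\mathcal D$, slide the centers of $M_A$ and $M_C$ along geodesics to the center of $M_B$. By Eq. (1), this deformation stays in $\mathcal D$, and it ends at a commuting triple. By continuity along it, $P_1,-P_2,P_3,P_4$ are conjugate to $R(\nu_1),\dots,R(\nu_4)$, where
$$\nu_1=t_A,\quad 0<\nu_2\le1-t_A-t_B,\quad0<\nu_3\le t_B-t_C,\quad\nu_4=t_C .$$
We set
$$\kappa=1-\nu_1-\nu_2-\nu_3-\nu_4\ge0,\qquad \nu_0=\min_i\nu_i .$$
This agrees with Eq. (4), and $\kappa=0$ only for commuting triples.

Throughout Secs. 3 and 4 and the appendices, the triple lies in $\mathcal D$ and has $\kappa>0$. The letter $C$ denotes constants that may depend on the triple.

## 3 Diagnostics: group walking at complex frequency

By a *closed line* we mean a segment from $p$ to $p+k$ that avoids the punctures, where $k\in\mathbb Z^2$ is primitive.

**Lemma 1.** The holonomy $g$ of any closed line satisfies $\frac12|\operatorname{Tr}g|\le\cos2\pi\nu_0$. It is therefore a rotation by an angle bounded away from $2\pi\mathbb Z$.

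*Proof.* The line projects to a simple closed curve separating punctures $\{i,j\}$ from $\{2,l\}$. Seen from the first side, $g^{\pm1}$ is a product of conjugates of $R(\nu_i)$ and $R(\nu_j)$. Eq. (1) gives $\frac12\operatorname{Tr}g\le\cos\pi(\nu_i+\nu_j)$. The other side gives $-\frac12\operatorname{Tr}g\le\cos\pi(\nu_2+\nu_l)$. Both sums lie in $[2\nu_0,1)$. ∎

For $\tau$ in the upper half plane $\mathbb H$, put $y=\operatorname{Im}\tau$ and give the plane the complex coordinate $z=a+\tau b$. The flat length of a vector $v=(a,b)$, normalized so that the torus has unit area, is $|v|_\tau=|a+\tau b|/\sqrt y$.

**Proposition 2.** There is a $\Gamma$-invariant function $u_\tau(p)\in\mathbb D$, defined off the walls and holomorphic in $(\tau,z)$, with the following properties.

- Its analytic continuation along a path with holonomy $g$, ending at $p$, equals $g\cdot u_\tau(p)$.
- Near a puncture $z_i(\tau)$ of type $i$, move the center of the corresponding rotation to $0$. Then $u=\zeta^{2\nu_i}h(\tau,\zeta^2)$, where $\zeta=z-z_i(\tau)$ and $h$ is holomorphic.
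- The pullback $\Omega$ of the hyperbolic area form has integral $4\pi\kappa$ over the torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

The proof is in Appendix A. For fixed $p$, the Schwarz–Pick lemma shows that $\tau\mapsto u_\tau(p)$ does not increase hyperbolic distances. The dependence on $p$ is controlled by the next lemma.

**Lemma 3.** If $u_\tau$ is continued along a straight segment with displacement $v$, its endpoint values are at distance at most $C(1+|v|_\tau)$. The constant does not depend on $\tau$.

*Proof.* Rescale $z$ so that the lattice becomes $\mathbb Z+\tau^*\mathbb Z$, with $\tau^*$ in the standard fundamental domain. Write $y^*=\operatorname{Im}\tau^*\ge\sqrt3/2$. The punctures are now at least $\frac12$ apart.

Near a puncture, the maximum principle gives $|u|\le|2\zeta|^{2\nu_i}$ for $|\zeta|<\frac12$. We use Cauchy's estimate for $|\zeta|\le\frac14$ and Schwarz–Pick elsewhere. The hyperbolic norm of $\partial_zu$ is then at most
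$$C(1+r^{2\nu_0-1}), \tag{6}$$
where $r$ is the distance to the nearest puncture. This bound is integrable along lines, so $d(u(z),u(z+1))\le C$.

The horizontal lines through the punctures cut the plane into strips of height $y^*/2$. In each strip, $u(z+1)=g\cdot u(z)$ for a closed-line holonomy $g$. By Lemma 1, the image of the whole strip lies within distance $C$ of the center of $g$. The segment has Euclidean length $|v|_\tau\sqrt{y^*}$, so it meets at most $C(1+|v|_\tau)$ strips. ∎

We now let the frequency become complex. Define
$$\tau(t)=-\omega+ie^{-t},\qquad X_m=\Pi_m\cdot0,\qquad u_m(t)=\Pi_m\cdot u_{\tau(t)}(p_m).$$
The path $u_m(t)$ is 1-Lipschitz in $t$. Since $|(\omega,1)|_{\tau(t)}=e^{-t/2}$, Lemma 3 gives
$$d(X_m,u_m(0))\le C,\qquad d(u_m(t),u_{m'}(t))\le C\big(1+|m-m'|e^{-t/2}\big). \tag{7}$$
For the first inequality, note that each cell between the walls has bounded diameter at $\tau(0)$, and that $u$ tends to the center of $M_A$ at the puncture $(0,0)$.

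The paths issuing from $X_0,\dots,X_N$ therefore merge at depth $t=2\log N$. Their typical speed is known exactly.

**Proposition 4.** For almost every $(\omega,\phi)$, $\;d(0,u_0(t))=\lambda t+o(t)$ with $\lambda=\kappa/4$.

The proof is in Appendix B. The angle of $u_0(t)$ seen from $0$ then changes by at most $e^{-\lambda t+o(t)}$ per unit time. Hence $u_0(t)$ converges to a point $\chi(\phi)\in\partial\mathbb D$, and it stays within $o(t)$ of the point at distance $\lambda t$ on the ray from $0$ to $\chi(\phi)$.

The last lemma relates the drive to closed lines. It holds for any triple of matrices.

**Lemma 5.** Let $r/q$ be in lowest terms. Outside a set of phases made of at most $4q+2$ intervals, of total length at most $12q|q\omega-r|$, the matrix $\Pi_q$ is the holonomy of the closed line from $p_0$ to $p_0+(r,q)$.

*Proof.* Suppose $\operatorname{dist}(\phi+l\omega/2,\frac12\mathbb Z)>|q\omega-r|$ for all integers $0\le l\le2q$. Then the triangle with vertices $p_0$, $p_q$ and $p_0+(r,q)$ contains no puncture, and its horizontal side crosses no wall. ∎

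## 4 The critical phase

### 4.1 Absence of heating

**Proof of claim 1.** Take $T=2\log n$. Join $X_0$ to $X_n$ through the points $u_0(0)$, $u_0(T)$, $u_n(T)$ and $u_n(0)$. By Eq. (7) and the Lipschitz bound, $d_n\le2T+C$. Now apply Eq. (2). ∎

### 4.2 Energy envelope at the golden frequency

**Proof of claim 2.** Consider segments parallel to $(\omega,1)$ on lines that miss the punctures, and measure their length by their height. To such a segment attach the finite set of points $g\cdot0$, where $g$ runs over the holonomies from a base point on the line to the points of the segment. We speak of the circumradius and circumcenter of the segment, meaning those of this set. Let $r(\ell)$ be the largest circumradius of a segment of length $\ell$.

The word of wall crossings over a length $\ell$ is determined by the position of the phase among the points $\frac12\mathbb Z-l\omega/2$, with $0\le l\le2\ell+2$. Since $\omega$ is badly approximable, these points are at least $\mathrm{const}/\ell$ apart, and an orbit of length $N$ is $O(1/N)$-dense. So there is a constant $J$ such that every segment of length $J\ell$ contains a copy of every word of length $\ell$, for $\ell\ge1$.

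We show that $r(4J\ell)>r(\ell)+\varepsilon$ for some $\varepsilon>0$ and all large $\ell$. Suppose that $r(4J\ell)\le r(\ell)+\varepsilon$. Then every segment of length between $J\ell$ and $4J\ell$ has circumradius in $[r(\ell),r(\ell)+\varepsilon]$.

Nested sets with circumradii $r\le r'$ and circumcenters $\sigma,\sigma'$ satisfy $\cosh r'\ge\cosh r\cosh d(\sigma,\sigma')$. Indeed, the smaller set has a point at distance $r$ from $\sigma$ whose direction makes an angle at least $\pi/2$ with that of $\sigma'$. Hence nested segments in this range of lengths have circumcenters within $\varepsilon'=\operatorname{arccosh}e^\varepsilon$ of each other.

Let $\sigma(p)$ be the circumcenter of the segment of length $4J\ell$ with midpoint and base point $p$. This function is $\Gamma$-invariant. After transport by the holonomy, it changes by at most $2\varepsilon'$ under each of the following moves.

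- *A move of length at most $J\ell$ along the line.* The two segments share a piece of length at least $J\ell$.
- *A horizontal move of size at most $\delta/\ell$ that avoids the punctures.* For small fixed $\delta$, the swept parallelogram contains at most one puncture, because $\omega$ is badly approximable. In a puncture-free half, the two segments have pieces of length at least $J\ell$ that cross the same walls.

At $\tau=-\omega+i/\ell^2$, the height $y^*$ is bounded uniformly in $\ell$, and these two moves are orthogonal and of fixed flat size. A standard system of loops around the four punctures, with a common base point $p$ and product $1$, can therefore be built from a bounded number of moves.

Each of the four holonomies moves $\sigma(p)$ by $O(\varepsilon')$. Each is thus a rotation by the corresponding angle $2\pi\nu_i$ about a point within $O(\varepsilon')$ of $\sigma(p)$. Their product is within $O(\varepsilon')$ of the rotation by $2\pi(1-\kappa)$ about $\sigma(p)$. Since $0<\kappa<1$, this is a contradiction for small $\varepsilon$.

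It follows that $r(\ell)\ge\gamma'\log\ell-C$ for some $\gamma'>0$. Finally, $\max_{n\le N}d_n\ge r(N/J)-C$, and Eq. (2) gives the claim. ∎

### 4.3 Entanglement and energy dynamics

The paths from $X_0$ and from $X_n$ each travel a distance $2\lambda\log n$ before merging. This suggests $d_n\simeq4\lambda\log n=\kappa\log n$. We must show that, for most $n$, the two paths do not overlap for long.

**Proof of claim 3.** We use two standard properties of almost every $\omega$.

- The discrepancy of $\{j\omega\}_{j\le N}$ is $N^{-1+o(1)}$ [17].
- Given $\varepsilon>0$ and $0<e_1<e_2$, for every large $N$ there is a convergent $r/q$ with $N^{e_1}<q<N^{e_2}$ and $q|q\omega-r|<\varepsilon$. This follows from the ergodic theorem for the Gauss map, since $\log q_k$ grows linearly in $k$ and large partial quotients have positive frequency.

We also have $\chi(\phi)\ne-1$ for almost every $(\omega,\phi)$. For fixed $\phi$, the function $\tau\mapsto u_\tau(p_0)+1$ is bounded, holomorphic and nonzero, so its boundary values are nonzero almost everywhere.

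Fix a typical $\omega$. By Egorov's theorem, there is a set of phases of measure as close to $1$ as we wish on which the $o(t)$ estimates following Proposition 4 are uniform and $|\chi+1|$ is bounded below. Call $m$ *good* if $\phi+m\omega$ lies in this set. For almost every $\phi$, Birkhoff's theorem shows that the density of good $m$ equals the measure of the set.

Put $T=2\log N$ and $X_*=u_0(T)$. By Eq. (7), for $m=0$ and for good $m\le N$,
$$d(X_m,X_*)=\lambda T+o(T). \tag{8}$$
By convexity of the distance, for $0\le t\le T$ the point $u_m(t)$ is within $o(T)$ of the point of $[X_m,X_*]$ at distance $\lambda t$ from $X_m$. In particular, $d_m\le2\lambda T+o(T)$.

*Lower bound.* Fix $\delta\in(0,1)$, and let $\mathcal B$ be the set of good $m\le N$ with $d_m\le2\lambda(1-\delta)T$. For such $m$, Eq. (8) and the thinness of hyperbolic triangles show that the geodesics from $X_*$ to $X_0$ and to $X_m$ stay a bounded distance apart for a length $\lambda\delta T-o(T)$.

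Fix an integer $K$ and $\varepsilon>0$. Choose $K$ convergents $r/q$ with $q|q\omega-r|<\varepsilon$, whose depths $t=2\log q$ lie in $[(1-\frac\delta2)T,(1-\frac\delta4)T]$ and are separated by at least $\delta T/(8K)$. By Lemma 5 and the discrepancy bound, we may remove $12K\varepsilon N+o(N)$ values of $m$ so that, on the remaining set $\mathcal B'$, each of these $q$ satisfies
$$X_{m+q}=g\cdot X_m ,$$
where $g$ is the closed-line holonomy at $p_m$, conjugated by $\Pi_m$.

We have $|(r,q)|_{\tau(t)}\le2$, so $g$ moves $u_m(t)$ by a bounded amount. By Lemma 1, the center $w$ of $g$ is within $C$ of $u_m(t)$. Since $T-t\le\delta T/2$, this point lies within $o(T)$ of the part common to the two geodesics. Hence
$$d(w,X_0)=\lambda t+o(T),\qquad d(w,X_m)=\lambda t+o(T).$$
On the other hand, $d(X_0,X_m)\le2\lambda t-\lambda\delta T$. The angle at $w$ between $X_0$ and $X_m$ therefore tends to zero. The rotation $g$ opens this angle by a definite amount, so
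$$d_{m+q}=2\lambda t+o(T)\qquad(m\in\mathcal B').$$

These values are different for the $K$ choices of $q$. The $K$ translates $\mathcal B'+q$ are thus disjoint subsets of $[1,2N]$, and
$$|\mathcal B|\le(2/K+12K\varepsilon)N+o(N).$$
Letting $\varepsilon\to0$ and then $K\to\infty$ gives $|\mathcal B|=o(N)$. Since $2\lambda T=\kappa\log N$, and the density of good $m$ is arbitrarily close to $1$, we conclude that $d_n/\log n\to\kappa$ along a set of density one. This is the energy law in Eq. (5).

*Entanglement.* We have $|\alpha_m-\beta_m|=|\alpha_m|\,|1+\Pi_m^{-1}\cdot0|$. For good $m\notin\mathcal B$ with $\delta$ small, Eq. (8) shows that the angle at $X_m$ between $X_0$ and $X_*$ tends to zero. So does the angle at $X_m$ between $X_*$ and $\Pi_m\cdot\chi(\phi+m\omega)$.

Applying $\Pi_m^{-1}$, we find $\Pi_m^{-1}\cdot0-\chi(\phi+m\omega)\to0$. Thus $|1+\Pi_m^{-1}\cdot0|$ is bounded below, and $\log|\alpha_m-\beta_m|=d_m/2+O(1)$. Eq. (2) now gives the entropy law. ∎

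## 5 The heating phase

We return to the drive (3). Put $m_0=\operatorname{Tr}M_0$, $m_1=\operatorname{Tr}M_1$ and $f=2\Delta$.

The trace of a closed line depends only on its direction. In this section, $(x,y,z)$ denotes the traces in the three directions of a Farey triangle. They satisfy the Fricke relation [8,14]
$$x^2+y^2+z^2+xyz=k_xx+k_yy+k_zz+k_0, \tag{9}$$
where
$$k_x=m_1f+m_0^2,\qquad k_y=k_z=m_0(m_1+f),\qquad k_0=4-m_1^2-f^2-2m_0^2-m_1fm_0^2 .$$
Passing to an adjacent triangle applies the involution $x\mapsto k_x-yz-x$, or its analogue in $y$ or $z$. The horizontal direction has trace $x_0=\operatorname{Tr}M_0^2=m_0^2-2$.

We use two facts from Ref. [14] (Theorem C and the discussion preceding it).

- The cubic (9) is singular only if a puncture has trace $\pm2$ or the puncture traces are those of a reducible representation.
- An infinite bounded orbit of the three involutions is contained in the bounded connected component of the smooth part of the real surface.

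**Proof of claim 4.** For almost every $(t_0,t_1,\theta)$, the numbers $m_0,m_1,f$ are algebraically independent. Assume this. The cubic is then smooth. Let $Z$ be the union of the unbounded components of its real locus, which is a closed invariant set.

*Step 1: outside $\mathcal R$, the initial point lies in $Z$.* Completing the square in Eq. (9) gives
$$\frac{2+x}{4}\Big(y+z-\frac{2k_y}{2+x}\Big)^2+\frac{2-x}{4}(y-z)^2=\frac{Q(x)(x_0-x)}{2+x}, \tag{10}$$
where $Q(x)=x^2-m_1fx+m_1^2+f^2-4$. Direct substitution gives
$$Q(x_0)=4\sinh^22\theta\,\sin^22\pi t_0\,\sin^2\pi t_1>0.$$

If $|f|>2$, the discriminant $(m_1^2-4)(f^2-4)$ of $Q$ is negative, so $Q>0$ everywhere.

If $|f|<2$, lower $\theta$ to zero. The trace $f$ is affine in $\cosh2\theta$, so it stays in $(-2,2)$. The identity
$$(x_0-m_1f/2)^2=Q(x_0)+(4-m_1^2)(4-f^2)/4$$
shows that $x_0-m_1f/2$ keeps its sign. At $\theta=0$ it equals $2\sin\pi t_1\sin\pi(2t_0+t_1)$, which is negative outside $\mathcal R$. So $Q$ is decreasing on $[-2,x_0]$.

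In both cases $Q>0$ on $[-2,x_0]$. Eq. (10) then describes a connected family of ellipses that starts at the initial point and grows without bound as $x\to-2$.

*Step 2: every orbit in $Z$ is unbounded.* By the theorem just quoted, it suffices to exclude finite orbits.

The product of the $y$ and $z$ involutions acts on a plane of constant $x$ as an affine map, whose linear part has determinant $1$ and trace $x^2-2$. At a periodic point that is not fixed, an eigenvalue must be a root of unity, so $x$ is algebraic. A point fixed by the product is fixed by both involutions.

Consequently, a point of a finite orbit that is fixed by at most one involution has algebraic coordinates. Eq. (9) then contradicts algebraic independence. A point fixed by all three involutions is singular. The only remaining possibility is a two-point orbit, say $\{(x,y,z),(x',y,z)\}$, fixed by the other two involutions. Then $2y=k_y-xz=k_y-x'z$ forces $z=0$, and likewise $y=0$, so $k_y=0$. The other two cases also force one of the coefficients $k_x,k_y,k_z$ to vanish, which is impossible.

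*Step 3: almost every frequency escapes.* Fix $\Lambda$ large compared with the coefficients of Eq. (9). Call a Farey interval *escaping* if its endpoint traces $y,z$ and its mediant trace $x$ satisfy
$$|y|,|z|>\Lambda,\qquad|x|>|yz|/3 .$$
The next mediant traces are $k_z-xy-z$ and $k_y-xz-y$, so both halves are again escaping. Thus $\log(|\text{trace}|/3)$ is superadditive inside the interval. Every direction $(r,q)$ in it has trace at least $e^{\gamma q}$ in modulus, for some $\gamma>0$.

If one coordinate of a point on the cubic is sufficiently large, then at least two coordinates, say $y$ and $z$, exceed $\Lambda$ in modulus. The two possible mediant traces add up to $k_x-yz$. So one of the two intervals bounded by this Farey edge is escaping.

By Step 2 and compactness, a bounded number of involutions carries any point of $Z$ into this far region. Every Farey triangle is therefore within a bounded number of steps of an escaping interval. Seen from the center of any Farey triangle in $\mathbb H$, the union of the escaping intervals has harmonic measure at least some fixed $\delta>0$.

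A geodesic with an irrational endpoint passes within a bounded distance of infinitely many such centers. By Fatou's theorem and Harnack's inequality, almost every real number lies in an escaping interval.

*Step 4: positivity of $\lambda_L$.* For almost every $\omega$, there are convergents inside such an interval with $q|q\omega-r|\to0$. By Lemma 5, $\|\Pi_q\|\ge\frac12e^{\gamma q}$ on a set of phases whose measure tends to $1$. Kingman's theorem gives $\lambda_L\ge\gamma$ for almost every $\phi$. ∎

## 6 Discussion

We have determined the phase diagram of the drive (3) up to a set of measure zero. Quasi-periodic switching between finitely many pulses need not destroy the non-heating phase. Moreover, the critical growth found in Ref. [1] at isolated points can occupy an open region. We close with three comments.

1. **Relation to the Fibonacci drive.** The measure-zero result of Ref. [1] is unaffected, since the sequence here is different. The two problems do meet. For $M_C=1$ and golden $\omega$, the wall crossings spell a Fibonacci word in $M_A$ and $M_B$ decorated with signs. When both matrices are traceless, the signs drop out of the Möbius maps and one recovers the fixed point of Ref. [1].

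2. **The role of complementary durations.** Kotani's theorem [18] forces a positive Lyapunov exponent at almost every energy for aperiodic, finitely valued ergodic potentials. It relies on monotonic dependence on the parameter. Here, increasing $T_0$ lengthens one pulse and shortens its partner, so monotonicity fails. Because $\mathcal D$ is open, the critical phase survives arbitrary small changes of the three matrices, provided each pulse remains paired with its inverse. We do not claim stability when this pairing is broken.

3. **What remains open.** Eq. (5) concerns almost every frequency and a density-one set of times. At the golden frequency we have shown that the energy envelope lies between two power laws, but we have not determined its exponent. We have also not analyzed the phase boundary itself.

## Appendix A. Construction of the holomorphic map

We prove Proposition 2. For fixed $\tau$, the quotient of the $z$-plane by $\Gamma$ is a Riemann sphere, with local coordinate $w=\zeta^2$ at each puncture. Pairs of holomorphic functions $\psi=(\psi_1,\psi_2)$ that continue according to the holonomy are sections of a rank-two bundle on the punctured sphere.

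We extend this bundle over the punctures. In an $\mathrm{SU}(1,1)$ frame where $P_i$ is diagonal, the sections are declared to be
$$\big(w^{\epsilon_i+\nu_i/2}f_1,\;w^{\epsilon_i-\nu_i/2}f_2\big),\qquad f_1,f_2\ \text{holomorphic},$$
where $\epsilon_2=\frac12$ and the other $\epsilon_i$ vanish. The exponents add up to $1$, so the resulting bundle $V$ has degree $-1$. By Riemann–Roch, it has a nonzero section $\psi$.

Suppose first that the triple does not commute. The Wronskian $\psi_2\,d\psi_1-\psi_1\,d\psi_2$ is not identically zero, since otherwise the $P_i$ would share an eigenvector and hence a center. It is a section of a line bundle of degree $-2+4-1=1$, so it has exactly one zero. A zero of $\psi$ would produce a double zero. Hence $\psi$ vanishes nowhere, and $V\cong\mathcal O\oplus\mathcal O(-1)$.

For a commuting triple, $\sum\nu_i=1$, and $V$ splits into lines of degrees $-1$ and $0$. In the diagonal frame, its only section is $(0,\psi_2)$, which also vanishes nowhere.

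The space of sections is therefore always one-dimensional. By the standard theorem on families with cohomology of constant dimension [19], $\psi$ can locally be chosen to depend continuously on the triple and holomorphically on $\tau$. Set $u=\psi_1/\psi_2$.

Follow the deformation of Sec. 2.3, and consider the condition that $|u|<1$ everywhere and $f_2\ne0$ at the punctures. It holds at the commuting endpoint, and it is open by compactness.

It is also closed. In a limit we have $|u|\le1$. Equality at a point would make $u$ a constant of modulus one fixed by the elliptic matrix $P_1$, which is impossible. Near a puncture, $u=w^{\nu_i}f_1/f_2$ is bounded, $\nu_i<1$, and $f_1,f_2$ do not both vanish. This forces $f_2(0)\ne0$.

The condition therefore holds along the whole deformation, which proves the first two properties.

The pulled-back metric has curvature $-1$ and cone angles $2\pi\nu_i$. The zero of the Wronskian adds one extra angle $2\pi$, at a puncture or elsewhere. By Gauss–Bonnet, the area of the sphere is
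$$2\pi\Big(-2+\sum_i(1-\nu_i)-1\Big)=2\pi\kappa .$$
The torus is a double cover, so its area is $4\pi\kappa$. ∎

## Appendix B. The drift

We prove Proposition 4. Let $e(\tau,p)\in[0,1]$ be the squared hyperbolic norm of the derivative of $\tau\mapsto u_\tau(p)$ at fixed $p$. It is a function on the torus, and we write $\bar e(\tau)=\int e\,da\,db$. Cauchy's estimates show that $e$ is uniformly Lipschitz in $\tau$.

Let $\nabla^2$ be the hyperbolic Laplacian on $\mathbb H$, and let $B_t$ be Brownian motion with generator $\nabla^2$. We use the following standard facts [20].

- $B_t$ converges to a real point whose law has a positive density, and it stays within $o(t)$ of the unit-speed geodesic to that point.
- Its projection to the modular surface equidistributes, and $\log y^*(B_t)=o(t)$.

### B.1 The phase average

Consider the Green function
$$G(\tau,z)=\log\Big|\frac{\vartheta_1(2z|\tau)}{\eta(\tau)}\Big|-\frac{4\pi(\operatorname{Im}z)^2}{y}.$$
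It is doubly periodic and modular invariant, with logarithmic singularities at the punctures. Away from them, with derivatives taken in both $\tau$ and $z$,
$$i\partial\bar\partial G=-4\pi\cdot\frac{i}{2y}(dz-b\,d\tau)\wedge(d\bar z-b\,d\bar\tau)=-4\pi\,da\wedge db .$$

Let $W(\tau)=\int G\,\Omega$, integrated over the torus. The form $\Omega$ is a closed $(1,1)$-form in $(\tau,z)$. For a test function $\varphi(\tau)$, Stokes' theorem gives
$$\int\varphi\;i\partial\bar\partial G\wedge\Omega=\int G\;i\partial\bar\partial\varphi\wedge\Omega .$$
There is no contribution from the punctures. By the local form of $u$, the boundary terms on the tubes $|\zeta|=r$ are $O(r^{4\nu_0}|\log r|)$.

With $dA$ the hyperbolic area on $\mathbb H$, we have $\Omega\wedge da\wedge db=e\,dA\wedge da\wedge db$ and $i\partial\bar\partial\varphi=\frac12\nabla^2\varphi\,dA$. Therefore
$$\nabla^2W=-8\pi\,\bar e . \tag{11}$$

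To estimate $W$, use the strips from the proof of Lemma 3. Let $h$ be the distance to the boundary of a strip, and $r$ the distance to the nearest puncture. The product formula for $\vartheta_1$ gives
$$\big|G+\pi y^*/6\big|\le C\big(1+h+\log^+(1/r)\big).$$

Within a strip, move the center of the closed-line holonomy to $0$. Then $|u|$ is bounded away from $1$, and $u(z+1)=e^{2\pi i\nu}u(z)$ with $\nu\in[2\nu_0,1-2\nu_0]$. The expansion $u=\sum_ju_je^{2\pi i(j+\nu)z}$ has no zero mode. Hence the density of $\Omega$ is at most $Ce^{-8\pi\nu_0h}$ for $h\ge1$. For $h\le1$ we use Eq. (6), whose square is integrable against $\log^+(1/r)$.

The total area is $4\pi\kappa$, so uniformly in $\tau$,
$$W=-\frac{\pi y^*}{6}\cdot4\pi\kappa+O(1). \tag{12}$$

The function $\log(y|\eta|^4)$ has Laplacian $-1$ and equals $\log y^*-\pi y^*/3+O(1)$. Define
$$F=-\frac{W}{8\pi}+\frac\kappa4\log(y|\eta|^4).$$
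The terms linear in $y^*$ cancel, and Eqs. (11) and (12) give
$$\nabla^2F=\bar e-\frac\kappa4,\qquad F=\frac\kappa4\log y^*+O(1).$$

Since $\log y^*$ is Lipschitz and $\nabla^2F$ is bounded and Lipschitz, interior estimates show that $F$ is $C^2$ with bounded gradient. In Itô's formula for $F(B_t)$, both the martingale term and $F(B_t)$ itself are thus $o(t)$. Almost surely,
$$\frac1t\int_0^t\bar e(B_s)\,ds\to\frac\kappa4 . \tag{13}$$

### B.2 Individual phases

Fix $Y$ and $\varepsilon>0$, and consider $\tau$ with $y^*\le Y$. In a reduced basis of the lattice, Cauchy's estimates show that the functions $e(\tau,\cdot)$ are equicontinuous away from the punctures. They also lie between $0$ and $1$.

We can therefore choose, measurably in $\tau$, trigonometric polynomials $e^-\le e\le e^+$ with $\int(e^+-e^-)\le\varepsilon$, whose degrees in that basis and whose coefficients are uniformly bounded. Thus
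$$e^\pm(\tau,p)=\sum_{k\in\mathbb Z^2}a_k^\pm(\tau)\,e^{2\pi i\,k\wedge p}.$$
At each $\tau$, boundedly many modes occur, and every nonzero mode satisfies $Y^{-1/2}\le|k|_\tau\le C_{Y,\varepsilon}$. For $y^*>Y$, set $e^-=0$ and $e^+=1$.

For fixed $k\ne0$, the process $\log|k|^2_{B_t}$ is a one-dimensional Brownian motion with drift $1$. Its expected total time in a fixed interval is bounded, uniformly in the starting point. Put
$$I_t^\pm(p)=\int_0^t\big(e^\pm(B_s,p)-a_0^\pm(B_s)\big)\,ds .$$
Parseval's identity and the Markov property give
$$\mathbb E\int|I^\pm_t|^2\,dp\le2\sum_{k\ne0}\mathbb E\int_0^t|a_k^\pm(B_s)|\int_s^\infty|a_k^\pm(B_{s'})|\,ds'\,ds\le C_{Y,\varepsilon}'\,t .$$
Apply the Borel–Cantelli lemma at the times $t=j^2$. Since the integrand is bounded, it follows that $I^\pm_t(p)/t\to0$ for almost every path and almost every $p$.

The fraction of time spent in $y^*>Y$ is $O(1/Y)$. Letting $\varepsilon\to0$ and $Y\to\infty$ along a sequence, and using Eq. (13), we obtain
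$$\frac1t\int_0^te(B_s,p)\,ds\to\frac\kappa4$$
for almost every path and almost every $p$.

Finally, the function $\tau\mapsto-\log(1-|u_\tau(p)|^2)$ has Laplacian $e(\tau,p)$ and gradient at most $1$. It differs from $d(0,u_\tau(p))$ by a bounded amount. Itô's formula therefore gives $d(0,u_{B_t}(p))=\kappa t/4+o(t)$.

Because $B_t$ tracks a geodesic and $u$ is 1-Lipschitz in $\tau$, the same limit holds along $\tau(t)$ for almost every $(\omega,p)$. By Lemma 3, the limit is unchanged when $p$ moves along the direction $(\omega,1)$. It thus holds at $p=p_0$ for almost every $(\omega,\phi)$. ∎
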